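# Firing Order and the Master Stability Functions of Networks of Izhikevich Neurons

Claude

*Autonomous unpublished manuscript*

## Abstract

The stability of synchrony in networks of Izhikevich neurons has been studied by inserting the saltation matrix of one neuron into the Master Stability Function (MSF). We show that this omits a first-order term, because each reset changes the currents into neighbors that fire slightly earlier or later. We derive the correct first-order map, which is piecewise linear, and prove that it decides transverse exponential stability on any undirected network, for periodic or chaotic firing. It leads to an MSF whose saltation matrix depends on the Laplacian eigenvalue. This MSF is exact for the four-neuron ring, and together with a second master function it gives a sufficient condition for every network. We also find a sharp, degree-dependent ceiling on electrical coupling, and prove that no criterion based on spectrum and degrees can be exact in general. For cluster states made of pairs we obtain exact linear equations.

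## I. Introduction

The Izhikevich model replaces the downstroke of an action potential by an instantaneous reset [1]. This makes large networks cheap to simulate, and the model is widely used to study collective rhythms. A basic question about such a rhythm is whether synchronized firing survives a small perturbation.

For smooth systems the MSF answers this question with one small variational equation for each eigenvalue of the coupling matrix [2]. For one discontinuous neuron, saltation matrices carry perturbations across the reset [3]. Aristides and Cerdeira [4] combined the two tools for electrical and chemical coupling. They computed thresholds for a ring of four neurons and for a cluster state of eight. These agreed with their simulations for a single type of coupling but not for mixed coupling, where they reported riddled basins.

Other extensions of the MSF to nonsmooth nodes concern settings in which the input to a node does not jump while that node crosses its threshold. This is ensured by a delay [5], a synaptic filter [6,7], or continuity of the state [8]. When the input does jump, the linearization can depend on the order of events. This is known for pulse-coupled oscillators [9] and discontinuous neural mass models [10], and there are general first-order theories of simultaneous events [11,12]. Those works do not give a reduction to eigenmodes. For two electrically coupled integrate-and-fire neurons the effect of the reset is known [13], and stronger coupling can destabilize synchrony [14]. Pairs of Izhikevich neurons have been studied by numerical bifurcation analysis [15] and by phase reduction [16].

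In this paper we treat the model of [4] on arbitrary undirected networks, without assuming weak coupling or periodic firing. We first derive the map that takes a perturbation across a nearly synchronous volley of spikes, and prove that it controls the nonlinear dynamics. We then isolate its dependence on firing order in one term, which is harmless on the four-neuron ring and can be bounded spectrally on any network. We discuss each coupling scheme and then turn to cluster states. All results are analytical, and the proofs are in the appendices.

## II. MSF applied to simultaneous resets

Consider $N\ge2$ neurons,

$$
\dot x_i=f(x_i)-y_i+\sum_jA_{ij}h(x_i,x_j),\qquad \dot y_i=a(bx_i-y_i), \tag{1}
$$

where $a>0$, $f(x)=0.04x^2+5x+140+I$, and

$$
h(x,x')=g_e(x'-x)-g_c(x-v_s)\zeta(x')
$$

with a smooth sigmoid $\zeta$. When $x_i$ reaches the peak $x_p=30$, the neuron is reset to $(c,y_i+d)$. We put $\Delta=x_p-c>0$.

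The matrix $A$ is symmetric and nonnegative, has zero diagonal, and defines a connected graph. The degrees are $k_i=\sum_jA_{ij}$, and the Laplacian $L$ has eigenvalues $0=\gamma_1<\gamma_2\le\dots\le\gamma_N\le2k_{\max}$. If $g_c\ne0$ we assume a common degree $k$, so that synchronous solutions exist. If $g_c=0$, all terms containing $k$ below vanish.

A synchronous solution that reaches the peak with recovery variable $y$ has the following voltage velocities just before and after the reset:

$$
v^-=f(x_p)-y+kh(x_p,x_p),\qquad v^+=f(c)-y-d+kh(c,c).
$$

Let $T(y)$ be the time to its next spike and $\psi(y)$ the recovery variable at that spike. We call a compact set $K\subset\mathbb R$ a *regular family* if $T<\infty$ and $v^->0$ on $K$, and $\psi(K)\subset K$. It may be a periodic orbit or a chaotic set.

We observe the network when the first neuron of a volley reaches the peak. The state is then determined by the mean $\bar y$ and the transverse part $z=(\Pi x,\Pi y)$, where $\Pi$ subtracts the mean. We call $K$ *transversally stable* if there are $\delta,C>0$ and $\rho<1$ with the following property. If $|z_0|<\delta$, then for as long as $\bar y_0,\dots,\bar y_n$ stay within $\delta$ of $K$, all neurons fire within a time $C|z_n|$ in the $n$th volley, and

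$$
|z_n|\le C\rho^n|z_0|.
$$

The proviso on $\bar y_n$ only concerns drift along the synchronization manifold. For small $\delta$ it is automatic if $\psi(K)$ lies in the interior of $K$.

Let $(\xi,\eta)$ be a deviation in $(x,y)$. Between spikes, its component on an eigenvector of $L$ with eigenvalue $\gamma$ obeys

$$
\dot\xi=\big[f'(x)+k(h_1+h_2)-\gamma h_2\big]\xi-\eta,\qquad \dot\eta=ab\,\xi-a\eta. \tag{2}
$$

Here $h_1,h_2$ are the partial derivatives of $h$ along the synchronous solution. We denote the solution matrix from one reset to the next peak by $\Phi_\gamma(y)$.

During a volley, neurons that have fired are near $c$ while the others are near $x_p$. The volley lasts a time $O(|z|)$, but the currents between the two groups are of order one, so their effect is of first order. Define

$$
\alpha=h(x_p,x_p)-h(x_p,c),\qquad \beta=h(c,x_p)-h(c,c),\qquad \omega=a(b\Delta+d),
$$

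and, with $s_+=\max(s,0)$,

$$
P(\tau)_i=\sum_jA_{ij}(\tau_i-\tau_j)_+ .
$$

The *volley map* $(\xi,\eta)\mapsto(\xi^+,\eta^+)$ is given in terms of the spike delays $\tau\in\mathbb R^N$ by

$$
-\xi=v^-\tau-\alpha P(\tau),\qquad \xi^+=-v^+\tau+\beta P(-\tau),\qquad \eta^+=\eta+\omega\tau. \tag{3}
$$

Let $F_y$ be the map on transverse parts obtained by applying (3) and then (2). It is *positively homogeneous*, meaning $F_y(sz)=sF_y(z)$ for $s\ge0$, but in general it is not linear.

**Lemma 1.** *Suppose that*

$$
\alpha k_{\max}<v^-(y)\quad\text{for all }y\in K. \tag{4}
$$

*Then (3) determines $\tau$ uniquely. For $\bar y$ near $K$ and small $z$, every neuron fires once within a time $O(|z|)$, and the next volley starts from*

$$
z'=F_{\bar y}(z)+O(|z|^2),\qquad \bar y'=\psi(\bar y)+O(|z|),
$$

*with uniform error bounds.*

Write $F_y^n=F_{\psi^{n-1}(y)}\circ\dots\circ F_y$ and $\|F_y^n\|=\max_{|z|=1}|F_y^n(z)|$. These norms are submultiplicative, so the following exponent exists:

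$$
\Lambda_A=\lim_{n\to\infty}\frac1n\log\sup_{y\in K}\|F_y^n\|.
$$

**Theorem 1.** *Let $K$ be a regular family.*

*(a) Under (4), $K$ is transversally stable if and only if $\Lambda_A<0$.*

*(b) If $\alpha k_{\max}>v^-(y)$ for some $y\in K$, then $K$ is not transversally stable. There is $t_0>0$ such that arbitrarily small perturbations leave one neuron unfired for a time $t_0$ after the others have fired.*

*(c) If even $\alpha k_{\min}>v^-(y)$, there is $t_0>0$ such that almost every subthreshold state near that synchronous spike starts a volley that is still incomplete at time $t_0$.*

To separate the eigenmodes, we write

$$
P(\pm\tau)=\tfrac12\big[M(\tau)\pm L\tau\big],\qquad M(\tau)_i=\sum_jA_{ij}|\tau_i-\tau_j|.
$$

All dependence on firing order is now contained in $M$. Project (3) onto an eigenvector with eigenvalue $\gamma$, and let $m$ be the corresponding component of $M(\tau)$. Then

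$$
\tau=\frac{-\xi+\alpha m/2}{v^--\alpha\gamma/2},\qquad
\xi^+=-\Big(v^++\frac{\beta\gamma}2\Big)\tau+\frac\beta2m,\qquad
\eta^+=\eta+\omega\tau. \tag{5}
$$

The denominator is positive by (4). For $m=0$, Eq. (5) is multiplication by

$$
S_\gamma=\begin{pmatrix}\dfrac{v^++\beta\gamma/2}{v^--\alpha\gamma/2}&0\\[3mm]\dfrac{-\omega}{v^--\alpha\gamma/2}&1\end{pmatrix}. \tag{6}
$$

The matrix used for every mode in [4] is $S_0$.

We define two master functions.

- The exponent $\Lambda(\gamma)$ is defined like $\Lambda_A$, with $F_y$ replaced by the $2\times2$ matrix $B_\gamma(y)=\Phi_\gamma(y)S_\gamma(y)$.
- When $\Lambda(\gamma)<0$, regard (2) and (5) as a linear system with input $m_n$ and output $\tau_n$. Let $\Gamma(\gamma)$ be the least constant such that $\sum_n\tau_n^2\le\Gamma^2\sum_nm_n^2$ for zero initial state, all inputs and all starting points in $K$. The *critical degree* is $\kappa(\gamma)=1/[2\gamma\Gamma(\gamma)^2]$.

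Neither function depends on the network, except through $k$ when $g_c\ne0$. For a fixed point of $\psi$, $\Gamma$ is the maximum modulus on the unit circle of a rational function of degree at most two.

**Theorem 2.** *Assume (4).*

*(a) For two neurons, and for the ring of four with unit weights,*

$$
\Lambda_A=\max_{l\ge2}\Lambda(\gamma_l).
$$

*In particular, $K$ is transversally stable on the ring if and only if $\Lambda(2)<0$ and $\Lambda(4)<0$. The same identity holds for the almost sure growth rates under any ergodic measure of $\psi$ on $K$.*

*(b) On any network, $\Lambda_A\ge\Lambda(\gamma)$ whenever $\gamma>0$ has an eigenvector with entries $\pm1$.*

*(c) On any network, $K$ is transversally stable if*

$$
\Lambda(\gamma_l)<0\quad\text{and}\quad k_{\max}<\kappa(\gamma_l)\qquad\text{for }l=2,\dots,N.
$$

Part (a) gives the exact criterion for the ring studied in [4], for all three coupling schemes. Part (b) applies to every nonzero eigenvalue of a hypercube or of a complete graph of even order. Part (c) covers every firing order and every change of order between volleys.

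### A. Electrical coupling

For $g_c=0$ we have $\alpha=\beta=g_e\Delta$, so $S_\gamma$ and $\Phi_\gamma$ depend on the coupling only through $\sigma=g_e\gamma$. The parameters of [4] are $a=0.2$, $b=2$, $c=-56$, $d=-16$ and $I=-99$. They give

$$
v^-=227-y,\qquad v^+=-97.56-y,\qquad \omega=31.2,\qquad \alpha\gamma/2=\beta\gamma/2=43\sigma.
$$

For $y$ within $10$ of $-100$ we have $|v^+|<13$. At the threshold $\sigma\approx0.267$ reported in [4], the new term $43\sigma$ is about $11.5$. The correction is therefore comparable to the term it corrects.

Theorem 1(b) gives a ceiling on the coupling: synchrony is unstable once

$$
g_ek_{\max}>\min_Kv^-/\Delta. \tag{7}
$$

The neighbors that fire first pull the late neuron back from the peak. On the ring, with $y$ near $-100$, the ceiling is $g_e\approx1.9$. The uncorrected MSF cannot detect it.

**Proposition 3.** *Let $g_c=0$. For every regular family, the exponent of the products of $\Phi_\gamma S_0$ is negative for all large $\sigma$. Hence, on every network and for all large $g_e$, the uncorrected MSF predicts stability although synchrony is unstable.*

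The uncorrected MSF can also fail at arbitrarily weak coupling. Take $b=d=0$ and $f>0$ on $[c,x_p]$, so that $K=\{0\}$ is a periodic orbit. Since $\int f'(x)\,dt=\log(v^-/v^+)$, the voltage multiplier of a mode is

$$
\frac{1+\sigma\Delta/(2v^+)}{1-\sigma\Delta/(2v^-)}\,e^{-\sigma T}.
$$

With $S_0$ it would be $e^{-\sigma T}<1$. For $c=-56$ and $I=16.25$ we have $v^+=1.69$, $v^-=342.25$ and $T\approx3.58$. The true multiplier is then approximately $1+22\sigma$ for small $\sigma$, so the pair and the ring are unstable.

The next theorem shows that the ceiling is sharp, and that Theorem 2(a) has no analogue for general networks.

**Theorem 4.** *Let $g_c=0$, $b=d=0$ and $K=\{0\}$.*

*(a) Take $c=-65$, any network, and any $g_e>0$ with $95g_ek_{\max}\ne342.25$. For $I>16.25$ sufficiently close to $16.25$, synchrony is transversally stable if and only if $95g_ek_{\max}<342.25$.*

*(b) There are two unweighted graphs with the same Laplacian spectrum such that, for the same neuron and coupling, synchrony is stable on one and unstable on the other.*

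*(c) The same is true for two weighted regular graphs with equal degrees and equal Laplacian and adjacency spectra, both satisfying (4).*

Thus no function of the spectrum and the degrees decides stability on all weighted networks. In particular, the gap between parts (b) and (c) of Theorem 2 cannot be closed with such data. In the limit of Theorem 4(a), the sufficient condition of Theorem 2(c) holds whenever $g_ek_{\max}$ is below half the true threshold (Appendix D).

### B. Chemical coupling

For $g_e=0$, put $Z=\zeta(x_p)-\zeta(c)$. Then

$$
\alpha=-g_c(x_p-v_s)Z,\qquad \beta=g_c(v_s-c)Z.
$$

In [4], $v_s=0$ and $\zeta(x)=(1+e^{-7x})^{-1}$, so $Z$ is practically $1$. This gives $\alpha\approx-30g_c$ and $\beta\approx56g_c$. Since $\alpha<0$, condition (4) holds for every regular family and there is no ceiling. The correction to $S_0$ remains, because the reset makes the synaptic current jump even though $\zeta$ is smooth.

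### C. Chemical and electrical coupling

The two contributions add. For $g_e=g_c=g$ and the parameters of [4], we have $\alpha\approx56g$ and $\beta\approx142g$. On the ring, $v^-\approx227-y-60g$, so (4) becomes $172g<227-y$.

At $g=0.13$, where the uncorrected exponent of [4] changes sign, the term added to $v^+$ is about $18$ for $\gamma=2$ and $37$ for $\gamma=4$. By Theorem 2(a), it is the exponents built from (6) that should be compared with simulations. A mismatch with the uncorrected exponent is therefore not in itself evidence of riddling.

## III. Izhikevich model: cluster synchronization

Consider a partition in which the total weight from a neuron to any cluster depends only on the cluster containing that neuron. If $g_c=0$, this is needed only between distinct clusters. States that are constant on each cluster then form an invariant subspace, and $z$ denotes the deviation from the cluster means.

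A regular family is now a compact set of cluster-synchronous states with two properties. In each state, exactly one cluster $\mathcal C$ is at the peak, with velocity $v^->0$. Also, the next spike occurs in finite time, at another state of the family.

Let $v^\pm$ include all inputs to $\mathcal C$. For neurons in $\mathcal C$, the volley map is (3), with $P$ restricted to links inside $\mathcal C$. A neuron $i$ outside $\mathcal C$, at voltage $x_i$, receives

$$
\xi_i^+=\xi_i+\big[h(x_i,x_p)-h(x_i,c)\big]\sum_{j\in\mathcal C}A_{ij}\tau_j,\qquad \eta_i^+=\eta_i. \tag{8}
$$

The map $F$ consists of this step followed by the linearized flow, taken modulo vectors that are constant on clusters.

**Theorem 5.** *Lemma 1 and Theorem 1(a,b) hold for cluster states, with $k_{\max}$ replaced by the largest internal degree of the firing cluster. If every cluster is a pair or has no internal links, then $F$ is linear. In that case, under (4), transverse stability is equivalent to uniform exponential stability of a linear variational equation.*

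The eight-neuron network of [4] has the nontrivial clusters $\{1,2\}$, $\{5,6\}$ and $\{7,8\}$. The two neurons in each pair have the same outside neighbors, so (8) does not change their difference. For a pair $\{i,i'\}$ with voltage $x$ and internal weight $w$, the difference obeys the closed system

$$
\dot\xi=\Big[f'(x)+\sum_jA_{ij}h_1(x,x_j)-wh_2(x,x)\Big]\xi-\eta,\qquad \dot\eta=ab\,\xi-a\eta.
$$

At the pair's own spikes it is multiplied by $S_{2w}$. These three planar systems decide stability exactly, for any coupling scheme.

The pairs $\{1,2\}$ and $\{7,8\}$ have $w=1$ and need the correction. The pair $\{5,6\}$ has $w=0$, so $S_0$ is correct for it. The intermittency reported in [4] for that pair is therefore a separate effect.

## IV. Conclusions

We have derived the first-order dynamics near synchrony for Izhikevich networks with instantaneous coupling, and proved that it decides transverse exponential stability. The saltation matrix must depend on the eigenvalue. With this change, the MSF is exact for the ring of [4], and an analogous linear equation is exact for its cluster state. For other networks we have given necessary conditions and a sufficient condition, and shown that spectrum and degrees cannot provide an exact one.

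The stability theorems concern regular families, which exclude grazing spikes and simultaneous spikes of different clusters. We have not proved that the chaotic attractors of [4] are such families. We have also not evaluated $\Lambda$ or $\kappa$ on them. How far the reported thresholds move, and how much of the reported mismatch remains, are therefore open numerical questions.

## Appendix A: Derivation of the volley map

We prove Lemma 1 for a cluster $\mathcal C$ that spikes alone. Global synchrony is the case in which $\mathcal C$ contains all neurons. Degrees are internal to $\mathcal C$, and $v_0=\min(v^-,v^--\alpha k_{\max})$ is bounded below by a positive constant near $K$.

**Solvability.** Put

$$
s_i(t)=\xi_i+v^-t-\alpha\sum_{j\in\mathcal C}A_{ij}(t-\tau_j)_+ .
$$

The first equation of (3) says that $s_i(\tau_i)=0$. Each $s_i$ increases with slope at least $v_0$, and up to time $t$ it depends only on those $\tau_j$ that are smaller than $t$. The smallest delay must therefore be $-\max_i\xi_i/v^-$, and the remaining delays are determined one after another as the next zeros. This proves existence and uniqueness.

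On each closed cone where the $\tau_i$ have a fixed order, $v^-\tau-\alpha P(\tau)$ is linear and triangular, with diagonal entries at least $v_0$. Its inverse is thus linear on finitely many closed cones and agrees on their overlaps. Hence $\tau(\xi)$ is positively homogeneous and uniformly Lipschitz. Changing $v^-$ or $\alpha$ by $\delta$ changes the equation by $O(\delta|\tau|)$, and so changes $\tau$ by $O(\delta|\xi|)$.

**The volley.** Let $\varepsilon=|z|$, and let the first neuron fire at $t=0$. As a reference, take the synchronous state with voltage $x_p$ on $\mathcal C$ and with the cluster means as its other coordinates. All deviations from it are $O(\varepsilon)$.

For times $O(\varepsilon)$, a neuron of $\mathcal C$ lies within $O(\varepsilon)$ of $(x_p,y)$ before its reset and of $(c,y+d)$ afterwards. In these two stages its velocity is, respectively,

$$
v^--\alpha\sum_{j\ \text{fired}}A_{ij}+O(\varepsilon),\qquad
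v^++\beta\sum_{j\ \text{unfired}}A_{ij}+O(\varepsilon),
$$

with sums over $\mathcal C$. The first expression is at least $v_0/2$. So each neuron fires exactly once, at a time $t_i=O(\varepsilon)$.

Integrating up to $t_i$ gives $-\xi=v^-t-\alpha P(t)+O(\varepsilon^2)$. By the Lipschitz bound, $t_i=\tau_i(\xi)+O(\varepsilon^2)$. At $t_*=\max_it_i$ we have

$$
x_i(t_*)=c+v^+(t_*-t_i)+\beta\sum_{j\in\mathcal C}A_{ij}(t_j-t_i)_++O(\varepsilon^2).
$$

Subtracting the reference voltage $c+v^+t_*+O(\varepsilon^2)$ gives the second equation of (3).

Before its reset, $\dot y_i$ exceeds the post-reset value by $\omega+O(\varepsilon)$. This lasts for a time $t_i$ and gives the third equation. An outside neuron sees $h(x_i,x_p)$ in place of $h(x_i,c)$ from neuron $j$ for a time $t_j$, which gives (8).

**The flight.** After $t_*$ the equations are smooth, so the deviation follows the linearized flow up to $O(\varepsilon^2)$. The reference stays below the peak until time $T$, when one cluster reaches it with positive velocity. The next volley therefore starts at $T+O(\varepsilon)$. This time shift changes the means by $O(\varepsilon)$. It changes $z$ only by $O(\varepsilon^2)$, because $\dot z=O(\varepsilon)$.

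Adding a cluster-constant vector to $(\xi,\eta)$ shifts $\tau$ by a constant. By the assumption on the partition, it changes $(\xi^+,\eta^+)$ by a cluster-constant vector. The linearized flow also preserves such vectors, so $F$ is well defined on transverse parts. Compactness of $K$ makes all the estimates uniform. ∎

## Appendix B: Proofs of Theorems 1 and 5

**Theorem 1(a).** By Appendix A, $F_y$ is uniformly Lipschitz, and

$$
|F_y(z)-F_{y'}(z)|\le C|y-y'|\,|z|.
$$

Suppose $\Lambda_A<0$, and choose $n$ with $\|F_y^n\|\le1/4$ on $K$. Let $|z_0|<\delta$ and $|\bar y_0-y|<\delta$ for some $y\in K$. Applying Lemma 1 $n$ times gives

$$
z_n=F_y^n(z_0)+O(\delta|z_0|).
$$

For small $\delta$ we get $|z_n|\le|z_0|/2$, and all intermediate values are $O(|z_0|)$. Repeating this while the mean stays within $\delta$ of $K$ proves stability.

Conversely, suppose $K$ is stable. Start from $\bar y_0=y\in K$ and $z_0=\varepsilon z$, and fix $n$. As $\varepsilon\downarrow0$, Lemma 1 gives $\bar y_j\to\psi^j(y)\in K$ for $j\le n$, and $z_n/\varepsilon\to F_y^n(z)$. Hence $\|F_y^n\|\le C\rho^n$, and $\Lambda_A<0$.

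**Theorem 1(b).** Choose $i$ with $\alpha k_i>v^-$. Put this neuron at $(x_p-\varepsilon,y)$ and all others at $(x_p,y)$. After the others reset,

$$
\dot x_i=v^--\alpha k_i+O(\varepsilon)<0.
$$

By continuity, $x_i$ keeps decreasing, and the others stay near $c$, for a time $t_0$ independent of $\varepsilon$.

**Theorem 1(c).** Choose $t_0$ so small that, during $[0,t_0]$, any unfired neuron whose neighbors have all fired has negative velocity. In a small enough neighborhood some neuron fires before $t_0$, because $v^->0$.

Suppose that all neurons fire by $t_0$, at distinct times. The last one then has negative velocity just before it reaches the peak from below, which is impossible. A complete volley therefore requires two equal firing times. It remains to show that this happens only on a null set.

Treat $t=(t_1,\dots,t_N)\in[0,t_0]^N$ as free parameters, and solve (1) with the jump $(-\Delta,d)$ imposed on neuron $i$ at time $t_i$. Set

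$$
X_i=x_i(0)+\int_0^{t_i}\dot x_i\,dt.
$$

By Gronwall's inequality, $X$ is Lipschitz in $(t,y(0))$. Moreover, $X-x(0)$ has Lipschitz constant $O(t_0)$ in $x(0)$, which we may take below $1/2$. On the set where all $X_i=x_p$, the vector $x(0)$ is therefore a Lipschitz function of $(t,y(0))$. Parameters with two equal times form a null subset of $\mathbb R^{2N}$, and so does their image under the Lipschitz map $(t,y(0))\mapsto(x(0),y(0))$. ∎

**Theorem 5.** Appendix A covers clusters. The proofs of Theorem 1(a,b) apply with the cluster means in place of $\bar y$.

If $\mathcal C$ has no internal links, then $P=0$ and the volley map is linear. If $\mathcal C=\{i,i'\}$ has internal weight $w$, then $M_i=M_{i'}$. The differences within the pair thus obey (5) with $\gamma=2w$ and $m=0$, and $\tau_i-\tau_{i'}$ is linear in $\xi$. The only nonlinear quantity is the mean of $\tau$, and its contribution to (8) is constant on clusters. Hence $F$ is linear. ∎

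## Appendix C: Proof of Theorem 2

**Part (b).** Suppose $Lu=\gamma u$ with $u_i=\pm1$. Then every neuron has total weight $\gamma/2$ to the neurons of opposite sign. It follows that $M(su+s'\mathbf 1)=\gamma|s|\mathbf 1$, which has no transverse part. By uniqueness in (3), the plane $\{(\xi u,\eta u)\}$ is invariant under $F_y$, which acts there as $B_\gamma(y)$. Hence $\|F_y^n\|\ge\|B_\gamma^n(y)\|$, where $B_\gamma^n(y)$ is the product along the orbit of $y$.

**Part (a).** For two neurons, this plane is the whole transverse space. For the ring, use the eigenvectors

$$
u_2=(1,1,-1,-1),\qquad u_3=(1,-1,-1,1),\qquad u_4=(1,-1,1,-1),
$$

with eigenvalues $2,2,4$. Part (b) gives the lower bound.

Write $\Pi\tau=pu_2+qu_3+su_4$. The absolute differences along the edges $12$, $23$, $34$ and $41$ are $2|q+s|$, $2|p-s|$, $2|q-s|$ and $2|p+s|$. Therefore

$$
\Pi M(\tau)=\big(|q+s|-|q-s|\big)u_2+\big(|p+s|-|p-s|\big)u_3 .
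$$

There is no $u_4$ component, so that mode evolves linearly by $B_4$, whatever the other modes do. The other two modes evolve by $B_2$, with inputs of size at most $2|s|$. By (5), $|s|$ is bounded by a constant times the amplitude of the $u_4$ mode. Variation of constants now gives

$$
\|F_y^n\|\le C\Big(\|B_2^n(y)\|+\|B_4^n(y)\|+\sum_{j<n}\|B_2^{n-j-1}(\psi^{j+1}y)\|\,\|B_4^j(y)\|\Big). \tag{9}
$$

For any $\lambda>\max\{\Lambda(2),\Lambda(4)\}$, the right side is $O(ne^{\lambda n})$ uniformly on $K$. This proves the upper bound.

For an ergodic measure, let $\lambda$ exceed both almost sure exponents, and let $B$ be $B_2$ or $B_4$. By Kingman's subadditive ergodic theorem and truncation, there are an integer $r$ and a bounded function $G\ge\log\|B^r\|$ with mean below $r\lambda$. Cutting a product into blocks of length $r$ and averaging over the $r$ offsets gives

$$
\log\|B^{n-j}(\psi^jy)\|\le\frac1r\sum_{i=j}^{n-1}G(\psi^iy)+O(1).
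$$

By Birkhoff's theorem, for almost every $y$ this is at most $\lambda(n-j)+o(n)$, uniformly in $j\le n$. Inserting this into (9) proves the almost sure statement.

**Part (c).** We use a small-gain argument [17]. The Cauchy–Schwarz inequality gives

$$
|M(\tau)|^2\le\sum_ik_i\sum_jA_{ij}(\tau_i-\tau_j)^2\le2k_{\max}\,\tau^TL\tau. \tag{10}
$$

Take any orbit of $F$ and expand it in orthonormal eigenvectors, with components indexed by $l\ge2$. Let $\|\cdot\|_2$ be the $\ell^2$ norm over finitely many volleys, starting from the initial one. Since $\Lambda(\gamma_l)<0$, each mode satisfies

$$
\|\tau_l\|_2\le\Gamma(\gamma_l)\|m_l\|_2+C|z_0|,\qquad \|z_l\|_2\le C\|m_l\|_2+C|z_0|.
$$

Put $\theta^2=\max_lk_{\max}/\kappa(\gamma_l)<1$. By (10) and the triangle inequality,

$$
\|m\|_2\le\Big(2k_{\max}\sum_l\gamma_l\|\tau_l\|_2^2\Big)^{1/2}\le\theta\|m\|_2+C|z_0|.
$$

Thus $\|m\|_2\le C|z_0|$. It follows that $\sum_{n\ge0}|z_n|^2\le C_1|z_0|^2$, with $C_1>1$ independent of the starting point in $K$.

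Apply this bound starting from the $n$th volley. The tails $R_n=\sum_{j\ge n}|z_j|^2$ then satisfy $R_n\le C_1(R_n-R_{n+1})$, so they decay geometrically at a uniform rate. Hence $\Lambda_A<0$, and Theorem 1(a) applies. ∎

## Appendix D: Proofs for electrical coupling

**Proposition 3.** When $g_c=0$, neither $K$ nor $S_0$ depends on $g_e$. The first equation of (2) is $\dot\xi=(f'-\sigma)\xi-\eta$, so $|\xi|+|\eta|$ stays bounded over one flight, uniformly in $\sigma\ge0$. It follows that $\xi(t)=O(e^{-\sigma t}+1/\sigma)$, and

$$
\Phi_\gamma\to\operatorname{diag}(0,e^{-aT})
$$

uniformly on $K$ as $\sigma\to\infty$.

The limit of $\Phi_\gamma S_0$ has zero first row and lower right entry $e^{-aT}$. Its products decay uniformly, so for some fixed $n$ they all have norm below $1/2$. For large $\sigma$, the corresponding products of $\Phi_\gamma S_0$ then have norm below $1$. The instability follows from (7). ∎

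**Theorem 4.** For $b=d=0$ we have $\omega=0$. The deviation $\eta$ is multiplied by $e^{-aT}$ in each cycle and forces $\xi$ linearly. On $\eta=0$, the map $F$ reduces to

$$
\mathcal F(\xi)=\frac{v^-}{v^+}\,e^{-g_eTL}\,\Pi\xi^+ . \tag{11}
$$

If $\|\mathcal F^n\|<1$ for some $n$, the Lipschitz property gives

$$
|\xi_n|\le\|\mathcal F^n\|\,|\xi_0|+C|\eta_0|,\qquad |\eta_n|=e^{-anT}|\eta_0|.
$$

Iterating these bounds shows that $\Lambda_A<0$. If instead $\mathcal F$ expands an invariant ray, then $\Lambda_A>0$.

*Part (a).* Write $f(x)=0.04(x+62.5)^2+I-16.25$. As $I\downarrow16.25$, we have $v^-\to342.25$, $v^+\to0.25$ and $T\to\infty$, while $\Delta=95$. Above the stated threshold, Theorem 1(b) gives instability. Below it, the volley map stays bounded and $e^{-g_eT\gamma_2}\to0$, so $\|\mathcal F\|\to0$.

In the same limit only the direct term of (5) contributes to the gain, so $\Gamma(\gamma)\to\alpha/(2v^--\alpha\gamma)$. Since $\gamma\le2k_{\max}$, the condition of Theorem 2(c) holds when $2\alpha k_{\max}<342.25$. This proves the remark after Theorem 4.

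*Part (b).* We use a known cospectral pair (see [18]). The first graph is a triangle and a square sharing one vertex. The second is $K_{2,3}$ with a pendant vertex attached to a vertex of degree two. Both have Laplacian characteristic polynomial

$$
\gamma(\gamma-2)(\gamma-3)^2(\gamma^2-6\gamma+4).
$$

Their maximum degrees are $4$ and $3$. Take $g_e=1$ in part (a). Since $285<342.25<380$, the first graph is unstable and the second is stable.

*Part (c).* Define two graphs on six vertices.

- $G_1$ consists of the triangles $\{1,2,3\}$ and $\{4,5,6\}$, with edge weight $6$. The links $14$, $25$ and $36$ have weight $5$. The other links between the triangles have weight $2$.
- $G_2$ has the link $12$ with weight $9$ and the ring $3456$ with edge weight $6$. All other links have weight $3$.

Both graphs are regular of degree $21$. Decomposing by their symmetries shows that both have Laplacian spectrum $\{0,18,24,24,30,30\}$. In $G_1$, the eigenvalue $18$ has eigenvector $u=(1,1,1,-1,-1,-1)$. In $G_2$, it has eigenvector $u'=(2,2,-1,-1,-1,-1)$.

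Take $I=15.25$, so that $f(-57.5)=0$ and $f'(-57.5)=0.4$. Let $c\downarrow-57.5$. Then $v^-=341.25$, $v^+\to0$, and

$$
T=2.5\log(1/v^+)+O(1).
$$

For each such $c$, choose $g_e$ by

$$
\frac{v^-}{v^+}\,e^{-18g_eT}=16.
$$

Then $g_e\to1/45$ and $\alpha=\beta\to35/18$, so (4) holds. The linear factor in (11), restricted to transverse vectors, tends to $16$ times the projection onto the eigenvector with eigenvalue $18$.

On $G_1$, the map $\mathcal F$ converges uniformly on the unit sphere to a map with values in the line through $u$. By (6), the limit acts on that line as multiplication by

$$
16\,\frac{9\beta}{v^--9\alpha}=\frac{280}{323.75}<1.
$$

Some iterate of the limit therefore has norm below $1$, and the same holds for $\mathcal F$ when $c$ is close to $-57.5$. So $G_1$ is stable.

On $G_2$, take $\xi$ along $+u'$, so that neurons $1$ and $2$ fire first, ahead of the others by a time $s$. Each late neuron has total weight $6$ to the early ones, and each early neuron has total weight $12$ to the late ones. By (3), the voltage gap is $(v^--6\alpha)s$ before the volley and $(v^++12\beta)s$ after it. The ray is invariant, and its multiplier tends to

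$$
16\,\frac{12\beta}{v^--6\alpha}=\frac{1120}{988.75}>1.
$$

So $G_2$ is unstable for the same $c$ and $g_e$. ∎
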